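\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the limit theorems for weakly subcritical
branching processes in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Afanasyev, B\"oinghoff, Kersting and Vatutin found the asymptotic survival
probability of a weakly subcritical branching process in random environment
and proved two limit theorems for the process conditioned on survival. We
give a short proof of all three results under the original assumptions. The
environment is weighted by the first moment bound for the survival
probability. The random walk estimates then come from one recursion for the
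joint law of the minimum and the endpoint, and the branching is handled by
first and second moments. Random walks conditioned to stay positive or
negative are not needed.
\end{abstract}

\begin{small}
\noindent\emph{MSC 2020 subject classifications.} Primary 60J80, Secondary
60G50, 60F17.\\
\emph{Key words and phrases.} Branching process, random environment, survival
probability, Spitzer--Baxter identity, functional limit theorem.
\end{small}

\section{Introduction and main results}

In a branching process in random environment each generation draws its own
offspring law. Let $Q,Q_1,Q_2,\ldots$ be i.i.d.\ random probability measures
on $\mathbb N_0$, and call $\Pi=(Q_1,Q_2,\ldots)$ the environment. Given
$\Pi$, the generation sizes $Z_0,Z_1,\ldots$ form a Markov chain with
\[
Z_0=1,\qquad \mathcal L(Z_n\mid Z_{n-1}=z,\Pi)=Q_n^{*z}.
\]
We write $\mathbb P$ for the joint law of the environment and the population.
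Let $m(Q)$ be the mean of $Q$, assumed positive a.s., and put $X=\log m(Q)$,
$X_n=\log m(Q_n)$. The associated random walk is $S_n=X_1+\cdots+X_n$, with
$S_0=0$. We describe its path up to time $n$ by the \emph{fall} to the minimum
and the \emph{rise} after it,
\[
I_n:=-\min_{0\le k\le n}S_k,\qquad J_n:=S_n+I_n .
\]
Both are nonnegative. Since $\mathbb E[Z_k\mid\Pi]=e^{S_k}$ and extinction is
permanent,
\begin{equation}\label{first}
\mathbb P\{Z_n>0\mid\Pi\}\le e^{-I_n}.
\end{equation}

The division of subcritical processes into a weak, an intermediate and a
strong regime goes back to Afanasyev \cite{af} and Dekking \cite{de}. We treat
the weak regime under the three assumptions of Afanasyev, B\"oinghoff,
Kersting and Vatutin \cite{abkv}.

\paragraph{Assumption A1.} \emph{$\mathbb E[Xe^{\beta X}]=0$ for some
$\beta\in(0,1)$.}

\medskip
Put $\gamma:=\mathbb E[e^{\beta X}]$, and let $\mathbf P$ be the law of the
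environment whose density on $\sigma(Q_1,\ldots,Q_n)$ with respect to
$\mathbb P$ is $\gamma^{-n}e^{\beta S_n}$. Under $\mathbf P$ the $Q_n$ are
again i.i.d., and $\mathbf E[X]=0$.

\paragraph{Assumption A2.} \emph{Under $\mathbf P$, the variable $X$ is
non-lattice and lies in the domain of attraction of a stable law of index
$\alpha\in(1,2]$.}

\medskip
This includes the case of finite variance. There is then an increasing
sequence $(a_n)$, regularly varying of index $1/\alpha$, such that $S_n/a_n$
converges in law under $\mathbf P$. The limit has a bounded continuous density
$s$ with $s(0)>0$. Also $\mathbf E|X|^q<\infty$ for $0<q<\alpha$.

\paragraph{Assumption A3.} \emph{There are $\varepsilon>0$ and
$a\in\mathbb N$ such that}
\[
\mathbf E\big[(\log^+\zeta(a))^{\alpha+\varepsilon}\big]<\infty,
\qquad\text{\emph{where}}\quad
\zeta(a):=m(Q)^{-2}\sum_{y\ge a}y^2Q(\{y\}).
\]

Write $\zeta:=\zeta(1)$, and $\zeta_k$ for the same function of $Q_k$. We have
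$1\le\zeta\le\zeta(a)+ae^{-X}$ and $\mathbf E[e^{-\beta X}]=1/\gamma<\infty$.
Hence A3 gives
\begin{equation}\label{zeta}
\mathbf E\big[(\log\zeta)^{\alpha+\varepsilon}\big]<\infty .
\end{equation}

Assumptions A1 to A3 are in force throughout. The following statements are the
main results of \cite{abkv}.

\begin{theorem}\label{th1}
For some $\kappa\in(0,\infty)$, as $n\to\infty$,
\[
\mathbb P\{Z_n>0\}\sim\kappa\,\mathbb P\{\min(S_1,\ldots,S_n)\ge0\}.
\]
\end{theorem}

\begin{corollary}\label{cor}
For some $\kappa'\in(0,\infty)$ we have
$\mathbb P\{Z_n>0\}\sim\kappa'\gamma^n/(na_n)$.
\end{corollary}

\begin{theorem}\label{th2}
The laws $\mathcal L(Z_n\mid Z_n>0)$ have a weak limit, which is a probability
measure on $\mathbb N$. For each $\vartheta<\beta$ the moments
$\mathbb E[Z_n^\vartheta\mid Z_n>0]$ are bounded in $n$ and tend to the
$\vartheta$-th moment of this limit.
\end{theorem}

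For the last result fix integers $r_n\to\infty$ with $r_n<n/2$, and put
\[
W_k:=e^{-S_k}Z_k,\qquad
Y^n_t:=W_{r_n+\lfloor(n-2r_n)t\rfloor},\quad 0\le t\le1 .
\]

\begin{theorem}\label{th3}
Conditionally on $Z_n>0$, the processes $Y^n$ converge in law in the Skorohod
space $D[0,1]$ to a process that is constant in time. Its value $W$ satisfies
$0<W<\infty$ a.s.
\end{theorem}

Earlier results under stronger moment conditions are due to Guivarc'h and Liu
\cite{gl} and to Geiger, Kersting and Vatutin \cite{gkv}. For a textbook
account of the weak regime see \cite[Chapter 7]{kv}. The proof in \cite{abkv}
builds on the method of \cite{agkv}. It introduces the random walks
conditioned to stay positive and negative, proves limit theorems that involve
both, and takes from \cite{agkv} the almost sure behaviour of a branching
process in a conditioned environment. Each theorem is then assembled by
distinguishing whether the minimum of $S$ occurs early, in the middle or late.
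Xu \cite{xu} follows a similar route for exponential functionals of random
walks.

We use none of these steps. Instead we weight the environment by the bound
$e^{-I_n}$ in \eqref{first} and prove two facts about the weighted law. The
two ends of the environment converge jointly with $(I_n,J_n)$
(Proposition~\ref{ends}), and the martingale $(W_k)$ gains almost no variance
between the ends (Proposition~\ref{middle}). The second fact is a first moment
estimate, which replaces the almost sure theory. Freezing $W_k$ between the
ends then gives all three theorems. From the theory of random walks we quote
only Stone's local limit theorem, the Spitzer--Baxter identities and the
subadditivity of renewal functions. What we do not obtain is the description
of the limits by conditioned walks that appears in the proofs of \cite{abkv}.

Several ingredients have precedents. Differentiating a Spitzer--Baxter
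identity to get a recursion is due to Eppel \cite{ep}, and Vatutin and Wachtel
\cite{vw} derive local bounds from that recursion for a walk that stays
positive. Here the device is applied to the pair $(I_n,J_n)$, which covers all
depths and all times of the minimum at once. Combining these identities with
the local limit theorem, as in Lemma~\ref{laplace}, follows Hirano \cite{hi}
and \cite{abkv}. The principle that only the ends of the environment matter
underlies \cite{abkv,xu}, and Doob's inequality is applied to $(W_k)$ in
\cite{abkv} to prove Theorem~\ref{th3}. Sums over time of the kind used in
Proposition~\ref{middle} are familiar from branching random walks, see
\cite{ai}.

Section 2 concerns the environment alone. The theorems are proved in
Section~3.

\section{Some estimates for random walks}

Put $b_n:=1/(na_n)$. This sequence is regularly varying and summable. The
letter $c$ denotes finite constants, which may change from line to line and
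never depend on $n$. We use the following three classical facts.

First, Stone's theorem (\cite{st}, \cite[Section 8.4]{bgt}) states that
$a_n\mathbf P\{z\le S_n<z+h\}-h\,s(z/a_n)\to0$ uniformly in $z$, for each
$h>0$. In particular, for all intervals $K$ of length $|K|\ge1$,
\begin{equation}\label{stone}
\mathbf P\{S_n\in K\}\le c\,|K|/a_n .
\end{equation}

Second, define measures on $[0,\infty)$ by $u_0=v_0=\delta_0$ and
\begin{align*}
u_k(dx)&:=\mathbf P\{-S_k\in dx;\ S_1,\ldots,S_k<0\},\\
v_k(dy)&:=\mathbf P\{S_k\in dy;\ S_1,\ldots,S_k\ge0\}.
\end{align*}
With hats denoting Laplace transforms, the Spitzer--Baxter identities
\cite[XVIII.3]{fe} say that for $|t|<1$ and $\lambda,\mu>0$
\begin{align*}
\sum_{k\ge0}t^k\hat u_k(\lambda)
 &=\exp\sum_{k\ge1}\frac{t^k}{k}\,\mathbf E[e^{\lambda S_k};S_k<0],\\
\sum_{k\ge0}t^k\hat v_k(\mu)
 &=\exp\sum_{k\ge1}\frac{t^k}{k}\,\mathbf E[e^{-\mu S_k};S_k\ge0].
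\end{align*}

Third, $u(x):=\sum_{k\ge0}u_k[0,x]$ and $v(y):=\sum_{k\ge0}v_k[0,y]$ are the
renewal functions of the strict descending and the weak ascending ladder
heights \cite[XII.2]{fe}. They are therefore finite, nondecreasing and
subadditive, so that
\begin{equation}\label{sub}
u(x)+v(x)\le cx,\qquad u(x')\le 2\,\frac{x'}{x}\,u(x)
\qquad(1\le x\le x').
\end{equation}

\paragraph{2.1 A recursion for the fall and the rise.}
Let $\pi_n$ be the law of $(I_n,J_n)$ and $\sigma_n$ the law of
$(S_n^-,S_n^+)$ under $\mathbf P$, and put
\[
p_n(x,y):=\mathbf P\{I_n\le x,\ J_n\le y\}.
\]
Cutting the path at its first minimum and reversing the order of the steps
before the cut gives $\pi_n=\sum_{k=0}^nu_k\otimes v_{n-k}$. Consequently
\begin{equation}\label{green}
\sum_{n\ge0}p_n(x,y)=u(x)v(y),
\end{equation}
and the product of the two Spitzer--Baxter identities reads
$\sum_{n\ge0}t^n\hat\pi_n=\exp\sum_{k\ge1}t^k\hat\sigma_k/k$. Differentiate in
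$t$ and compare coefficients. By uniqueness of Laplace transforms,
\begin{equation}\label{rec}
n\,\pi_n=\sum_{k=1}^n\sigma_k*\pi_{n-k}.
\end{equation}

\begin{lemma}\label{local}
Uniformly in $n\ge1$, $x,y\ge1$ and intervals $K$ with $|K|\ge1$,
\begin{equation}\label{loc}
\mathbf P\{I_n\le x,\ J_n\le y,\ S_n\in K\}\le c\,b_n|K|\,u(x)v(y).
\end{equation}
Moreover, for each $\rho>\alpha$ there is a $c$ such that
$u(x)v(x)\le cx^\rho$ for all $x\ge1$.
\end{lemma}

\begin{proof}
The measures in \eqref{rec} live on $[0,\infty)^2$, and $S_n=J_n-I_n$. So for
any interval $K$,
\[
n\,\mathbf P\{I_n\le x,J_n\le y,S_n\in K\}
\le\sum_{k=1}^np_{n-k}(x,y)\,\sup_z\mathbf P\{S_k+z\in K\}.
\]
With $K=\mathbb R$ and \eqref{green} this gives $p_n(x,y)\le u(x)v(y)/n$. For
bounded $K$ insert \eqref{stone}. Use the bound just obtained for $k\le n/2$,
and \eqref{green} for $k>n/2$. The right-hand side is then at most
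\[
c\,|K|\,u(x)v(y)\Big(\frac1n\sum_{k\le n/2}\frac1{a_k}+\frac1{a_n}\Big).
\]
Since $1/\alpha<1$, regular variation gives $\sum_{k\le n}1/a_k\le cn/a_n$,
and \eqref{loc} follows.

Taking $y=x$ and $K=[-x,x]$ we get
\begin{equation}\label{box}
p_n(x,x)\le c\,b_n\,x\,u(x)v(x).
\end{equation}
As $\sum_{n\ge N}b_n\le cN^{-1/\rho}$, it follows from \eqref{green} that
\[
u(x)v(x)\le N+c'xN^{-1/\rho}\,u(x)v(x)\qquad\text{for all }N\in\mathbb N,
\]
with $c'$ independent of $x$ and $N$. The choice $N=\lceil(2c'x)^\rho\rceil$
yields $u(x)v(x)\le2N$.
\end{proof}

In the next lemma $\lambda=\infty$ is allowed, with $e^{-\infty\cdot x}$ read
as $1_{\{x=0\}}$.

\begin{lemma}\label{laplace}
For $0<\lambda\le\infty$ and $0<\mu<\infty$,
\[
\hat\pi_n(\lambda,\mu)=\mathbf E[e^{-\lambda I_n-\mu J_n}]
\sim C(\lambda,\mu)\,b_n ,
\]
where $C(\lambda,\mu):=s(0)(\lambda^{-1}+\mu^{-1})
\sum_{j\ge0}\hat\pi_j(\lambda,\mu)\in(0,\infty)$.
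\end{lemma}

\begin{proof}
We have
\begin{equation}\label{layers}
e^{-\lambda I_n-\mu J_n}\le
\sum_{x=1}^\infty e^{-(\lambda\wedge\mu)(x-1)}1_{\{I_n\le x,\,J_n\le x\}},
\end{equation}
so $\hat\pi_n\le cb_n$ by \eqref{box} and \eqref{sub}. Next,
$\hat\sigma_n=\mathbf E[g(S_n)]$ with $g(z)=e^{-\lambda z^--\mu z^+}$.
Enclose $g$ between step functions and apply Stone's theorem, with
\eqref{stone} controlling the tails. This gives
$a_n\hat\sigma_n\to s(0)(\lambda^{-1}+\mu^{-1})$. By \eqref{rec},
\[
\hat\pi_n/b_n=\sum_{j=0}^{n-1}\hat\pi_j\,a_n\hat\sigma_{n-j}.
\]
The sum over $j\le n/2$ tends to $C(\lambda,\mu)$ by dominated convergence.
The sum over $j>n/2$ is at most $cn^{-1}\sum_{k\le n}\hat\sigma_k$, which
tends to $0$.
\end{proof}

\paragraph{2.2 The probability measures $\mathbb P_n$.}
Put $w_n:=\mathbb E[e^{-I_n}]$ and $\omega(x,y):=e^{-(1-\beta)x-\beta y}$.
Define a law $\mathbb P_n$ for $(Q_1,\ldots,Q_n)$ by
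\begin{equation}\label{tilt}
\mathbb E_n[F]:=\frac{\mathbb E[Fe^{-I_n}]}{w_n}
=\frac{\mathbf E[F\,\omega(I_n,J_n)]}{\mathbf E[\omega(I_n,J_n)]}.
\end{equation}
The two ratios agree because $e^{-I_n-\beta S_n}=\omega(I_n,J_n)$. Since
$0<\beta<1$, Lemma~\ref{laplace} applies and gives
\begin{equation}\label{wn}
\begin{aligned}
w_n&=\gamma^n\hat\pi_n(1-\beta,\beta)\sim C(1-\beta,\beta)\,\gamma^nb_n,\\
\mathbb P\{I_n=0\}&=\gamma^n\hat\pi_n(\infty,\beta)
\sim C(\infty,\beta)\,\gamma^nb_n .
\end{aligned}
\end{equation}
It also shows that the Laplace transform of $(I_n,J_n)$ under $\mathbb P_n$
tends to $C(1-\beta+\lambda,\beta+\mu)/C(1-\beta,\beta)$ for
$\lambda,\mu\ge0$. This function is continuous, by dominated convergence in
the series defining $C$. By the continuity theorem, the law of $(I_n,J_n)$
under $\mathbb P_n$ converges weakly to a probability measure $\pi$.

\paragraph{2.3 The ends and the middle of the environment.}
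For fixed $m\ge1$ and $n>2m$ let
$\mathcal Q:=(Q_1,\ldots,Q_m,Q_{n-m+1},\ldots,Q_n)$. An \emph{end functional}
is a sequence $F_n=F(\mathcal Q,I_n,J_n)$, where $F$ is a real measurable
function that does not depend on $n$ and is continuous in its last two
arguments. For instance, $S_i$ and $S_{n-i}$ are end functionals for
$0\le i\le m$, because $S_n=J_n-I_n$.

\begin{proposition}\label{ends}
Under $\mathbb P_n$, every end functional converges in law to a finite random
variable.
\end{proposition}

\begin{proof}
Put $\xi:=S_m$ and $\xi':=S_n-S_{n-m}$. Let $I^*,J^*$ be the fall and the rise
of the path with steps $X_{m+1},\ldots,X_{n-m}$. Under $\mathbf P$ this pair
has law $\pi_{n-2m}$ and is independent of $\mathcal Q$, whose law does not
depend on $n$. The minimum and endpoint of a path depend continuously on those
of its pieces. Thus $(I_n,J_n)=\Phi(\mathcal Q,I^*,J^*)$, with $\Phi$
independent of $n$ and continuous in the last two arguments. Also
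\begin{equation}\label{star}
I^*\le I_n+|\xi|,\qquad J^*\le J_n+|\xi'| .
\end{equation}
So for each value $q$ of $\mathcal Q$, the function
$g(q,z):=\omega(\Phi(q,z))/\omega(z)$ is bounded and continuous in
$z\in[0,\infty)^2$. Let $F$ be bounded. From the weak convergence to $\pi$ and
$b_{n-2m}\sim b_n$ we obtain
\begin{equation}\label{cond}
\frac{\mathbf E[F_n\,\omega(I_n,J_n)\mid\mathcal Q=q]}
     {\mathbf E[\omega(I_n,J_n)]}
\ \to\ \int F(q,\Phi(q,z))\,g(q,z)\,\pi(dz).
\end{equation}
Given $\mathcal Q$, the event $\{I_n\le x,J_n\le x\}$ confines $S_{n-m}-S_m$
to an interval of length $2x$. By \eqref{star}, \eqref{loc} and \eqref{sub},
its conditional probability is at most $cb_nx(x+|\xi|)(x+|\xi'|)$ for $x\ge1$.
By \eqref{layers}, the left-hand side of \eqref{cond} is then bounded in
absolute value by $c(1+|\xi|)(1+|\xi'|)$. This bound is
$\mathbf P$-integrable, as $\xi$ and $\xi'$ are independent and integrable.

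We may therefore integrate \eqref{cond} over $q$. The result is
$\mathbb E_n[F_n]\to\int F\,d\nu$ for a measure $\nu$ that does not depend on
$F$, and $F=1$ shows that $\nu$ has mass one. For general $F$, apply this to
$\varphi\circ F$ with $\varphi$ bounded and continuous.
\end{proof}

The middle of the environment will enter only through
\[
D_{m,n}:=\sum_{k=m+1}^{n-m}\zeta_k\,e^{-S_{k-1}},\qquad 0\le m<n/2 .
\]

\begin{proposition}\label{middle}
$\displaystyle\lim_{m\to\infty}\limsup_{n\to\infty}
\mathbb E_n[1\wedge D_{m,n}]=0$.
\end{proposition}

\begin{proof}
The pairs $(I_n,J_n)$ are tight under $\mathbb P_n$, and
$d\mathbb P_n/d\mathbf P\le c/b_n$. So it suffices to fix $x\ge1$ and to show
that the numbers
\[
t_{k,n}:=\mathbf E\big[1\wedge\zeta_ke^{-S_{k-1}};\ I_n\le x,\ J_n\le x\big]
\]
satisfy $\sup_{n>2m}b_n^{-1}\sum_{k=m+1}^{n-m}t_{k,n}\to0$ as $m\to\infty$.
Constants may now depend on $x$, but not on $k$ or $m$. If $T$ is an
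independent standard exponential variable, then
\[
t_{k,n}=\mathbf P\{S_{k-1}\le T+\log\zeta_k,\ I_n\le x,\ J_n\le x\}.
\]
Put $R:=x+T+\log\zeta_k$ and $R':=R+|X_k|$. Then $1\le R\le R'$, and the law
of $(R,R')$ does not depend on $k$.

Removing the $k$-th step leaves two pieces of the walk, of lengths $k-1$ and
$n-k$. They are independent of each other and of $(Q_k,T)$. On the event
above, the first piece has fall at most $x$ and rise at most
$S_{k-1}+x\le R$. The second has fall at most $S_k+x\le R'$ and rise at most
$x$. Moreover $|S_n|\le x$. Condition on $(Q_k,T)$ and on the shorter piece.
The other piece has length at least $(n-1)/2$, and its total increment is
confined to an interval of length $2x$. Applying \eqref{loc} to it gives,
whichever piece is shorter,
\[
t_{k,n}\le c\,b_n\,
\mathbf E\big[p_{k-1}(x,R)\,u(R')+v(R)\,p_{n-k}(R',x)\big].
\]
Hence
\[
\frac1{b_n}\sum_{k=m+1}^{n-m}t_{k,n}\le
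c\sum_{i\ge m}\mathbf E\big[p_i(x,R)\,u(R')+v(R)\,p_i(R',x)\big].
\]
By \eqref{green}, the last series is the tail of a series with sum
$(u(x)+v(x))\,\mathbf E[v(R)u(R')]$. It remains to see that this expectation
is finite. By \eqref{sub} and Lemma~\ref{local}, for any $\rho>\alpha$,
\[
v(R)u(R')\le2\,u(R)v(R)\,R'/R\le c\,(R^\rho+R^{\rho-1}|X_k|).
\]
Since $(\alpha-1)/(\alpha+\varepsilon)+1/\alpha<1$, we can choose
$1<q<\alpha<\rho<\alpha+\varepsilon$ with
$(\rho-1)/(\alpha+\varepsilon)+1/q\le1$. Now $R\in L^{\alpha+\varepsilon}$ by
\eqref{zeta} and $X_k\in L^q$, so H\"older's inequality completes the proof.
\end{proof}

\section{Proof of the theorems}

Given $\Pi$, the process $(W_k)$ is a martingale with $W_0=1$. The variance of
$Q_k$ is $e^{2X_k}(\zeta_k-1)$, so
\begin{equation}\label{var}
\mathbb E[(W_k-W_{k-1})^2\mid\Pi]=(\zeta_k-1)\,e^{-S_{k-1}} .
\end{equation}
By Doob's inequality, $M_{m,n}:=\max_{m\le k\le n-m}|W_k-W_m|$ satisfies
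\begin{equation}\label{doob}
\mathbb E[M_{m,n}\mid\Pi]\le2\sqrt{D_{m,n}} .
\end{equation}
The variables $\Lambda_n:=e^{I_n}(1+e^{S_n})=e^{I_n}+e^{J_n}$ are tight under
$\mathbb P_n$. Proposition~\ref{middle} therefore gives
\begin{equation}\label{eta}
\eta_m:=\limsup_{n\to\infty}
\mathbb E_n\big[1\wedge\Lambda_n\sqrt{D_{m,n}}\,\big]\to0
\qquad(m\to\infty).
\end{equation}
Finally, let $0\le H\le1$ be a function of the environment and the population
up to time $n$. By \eqref{tilt},
\begin{equation}\label{transfer}
w_n^{-1}\,\mathbb E[H;Z_n>0]
=\mathbb E_n\big[e^{I_n}\,\mathbb E[H;Z_n>0\mid\Pi]\big],
\end{equation}
and by \eqref{first} the integrand on the right lies in $[0,1]$.

\begin{lemma}\label{main}
Let $B\subset\mathbb N=\{1,2,\ldots\}$, and let $\chi:[0,\infty)\to[0,1]$ have
Lipschitz constant at most $1$. Then
$w_n^{-1}\,\mathbb E[\chi(W_{r_n});Z_n\in B]$ converges to a limit in $[0,1]$.
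\end{lemma}

\begin{proof}
Fix $m$, and let $n$ be so large that $r_n\ge m$. Let $h(z)$ be the
probability, given $\Pi$, that the number of descendants at time $n$ of $z$
individuals living at time $n-m$ lies in $B$. The function $h$ is determined
by $Q_{n-m+1},\ldots,Q_n$. An additional individual can change the outcome
only if it has descendants at time $n$, so
$|h(z+1)-h(z)|\le e^{S_n-S_{n-m}}$. Extend $h$ to $[0,\infty)$ by linear
interpolation. Then $y\mapsto h(e^{S_{n-m}}y)$ has values in $[0,1]$ and
Lipschitz constant at most $e^{S_n}$. By the Markov property,
\[
G_n:=\mathbb E[\chi(W_{r_n});Z_n\in B\mid\Pi]
=\mathbb E[\chi(W_{r_n})\,h(e^{S_{n-m}}W_{n-m})\mid\Pi].
\]
Freeze the martingale at time $m$, that is, put
\[
G_{m,n}:=\mathbb E[\chi(W_m)\,h(e^{S_{n-m}}W_m)\mid\Pi].
\]
By \eqref{doob}, $|G_n-G_{m,n}|\le2(1+e^{S_n})\sqrt{D_{m,n}}$. Since
$0\le e^{I_n}G_n\le1$, it follows that
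\[
\limsup_{n\to\infty}\,
\mathbb E_n\big|e^{I_n}G_n-(1\wedge e^{I_n}G_{m,n})\big|\le2\eta_m .
\]
Now $G_{m,n}$ is a fixed function of $\mathcal Q$ and $S_{n-m}$, continuous in
the latter by bounded convergence. So $1\wedge e^{I_n}G_{m,n}$ is a bounded
end functional, and its $\mathbb P_n$-expectation converges by
Proposition~\ref{ends}. The upper and lower limits of
$\mathbb E_n[e^{I_n}G_n]$ thus differ by at most $4\eta_m$. The claim follows
from \eqref{eta} and \eqref{transfer}.
\end{proof}

\paragraph{Proof of Theorem \ref{th1} and Corollary \ref{cor}.}
By Lemma~\ref{main} with $\chi=1$ and $B=\mathbb N$, the ratio
$\mathbb P\{Z_n>0\}/w_n$ has a limit $\kappa_0\le1$. Since
$\{I_n=0\}=\{\min(S_1,\ldots,S_n)\ge0\}$, both statements follow from
\eqref{wn} once we know that $\kappa_0>0$.

The Cauchy--Schwarz inequality and \eqref{var} give the usual second moment
bound (compare Agresti \cite{ag})
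\[
\mathbb P\{Z_n>0\mid\Pi\}\ge\frac1{\mathbb E[W_n^2\mid\Pi]}
\ge\frac1{1+D_{0,n}} .
\]
By Proposition~\ref{middle} there is an $m$ with
$\mathbb P_n\{D_{m,n}>1\}\le1/3$ for large $n$. The difference
$D_{0,n}-D_{m,n}$ is an end functional. By Proposition~\ref{ends} there is an
$A>0$ with $\mathbb P_n\{D_{0,n}-D_{m,n}>A\}\le1/3$ for large $n$. As
$e^{I_n}\ge1$, \eqref{transfer} yields $\kappa_0\ge1/(3(A+2))>0$. \qed

\paragraph{Proof of Theorem \ref{th2}.}
By Lemma~\ref{main} with $\chi=1$ and $B=\{j\}$, and because $\kappa_0>0$, the
probabilities $\mathbb P\{Z_n=j\mid Z_n>0\}$ converge for each $j\ge1$. For
$0<\vartheta<\beta$, H\"older's inequality and \eqref{first} give
\[
\mathbb E[Z_n^\vartheta\mid\Pi]
\le e^{\vartheta S_n}\,\mathbb P\{Z_n>0\mid\Pi\}^{1-\vartheta}
\le e^{\vartheta J_n-I_n}.
\]
Hence $\mathbb E[Z_n^\vartheta]\le\gamma^n\hat\pi_n(1-\beta,\beta-\vartheta)
\le cw_n$ by Lemma~\ref{laplace}, and $\mathbb E[Z_n^\vartheta\mid Z_n>0]$ is
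bounded. For $\vartheta\le0$ boundedness is trivial. The conditional laws are
thus tight, so they converge to a probability measure on $\mathbb N$. The
bound for an exponent in $(\vartheta\vee0,\beta)$ gives uniform integrability
of $Z_n^\vartheta$ under these laws, and so the moments converge. \qed

\paragraph{Proof of Theorem \ref{th3}.}
For $0<\delta<1$ we have $\mathbb P\{W_{r_n}>1/\delta\mid\Pi\}\le\delta$ and
\begin{align*}
\mathbb P\{W_{r_n}<\delta,\ Z_n>0\mid\Pi\}
&\le\mathbb E[Z_n;W_{r_n}<\delta\mid\Pi]\\
&=e^{S_n}\,\mathbb E[W_{r_n};W_{r_n}<\delta\mid\Pi]\le\delta e^{S_n}.
\end{align*}
By \eqref{transfer} and $\kappa_0>0$,
\[
\mathbb P\{W_{r_n}\notin[\delta,1/\delta]\mid Z_n>0\}
\le c\,\mathbb E_n[1\wedge\delta\Lambda_n].
\]
The right-hand side tends to $0$ with $\delta$, uniformly in $n$. So the laws
$\mathcal L(W_{r_n}\mid Z_n>0)$ are tight in $(0,\infty)$. By Lemma~\ref{main}
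with $B=\mathbb N$, all their limit points agree on bounded Lipschitz
functions and hence coincide. Thus, given $Z_n>0$, the variable
$Y_0^n=W_{r_n}$ converges in law to some $W$ with $0<W<\infty$ a.s.

As soon as $r_n\ge m$ we have $\sup_t|Y^n_t-Y^n_0|\le2M_{m,n}$. By
\eqref{doob} and \eqref{transfer},
\[
\limsup_{n\to\infty}\,
\mathbb E\Big[1\wedge\sup_{0\le t\le1}|Y^n_t-Y^n_0|\ \Big|\ Z_n>0\Big]
\le4\eta_m/\kappa_0 .
\]
Let $m\to\infty$. By \eqref{eta}, the uniform distance between $Y^n$ and the
constant path $Y^n_0$ tends to $0$ in conditional probability. This gives the
convergence in $D[0,1]$. \qed

\end{document}
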